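\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pT}{p_{\mathrm T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Isolating the Cascade Formation Time at the Electron-Ion Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse-momentum fluctuations have been proposed as a probe of the intranuclear cascade formation time $\tau_f$ at the Electron-Ion Collider (EIC), but they also respond to nuclear geometry and must be interpreted with an event generator. We show analytically how to remove these dependences. In events that pass a forward veto on nuclear breakup, one- and two-hadron distributions give, in closed form, the product of $\tau_f$, the hadron--nucleon cross section, and a mean nuclear density. The result uses the formation law of current generators and holds for any subsequent cascade and de-excitation. For a uniform convex nucleus it is also exactly independent of nuclear size, shape, and vertex distribution, and a simple two-particle correlator has a single zero whose position is proportional to $\tau_f$. For any other density it gives a lower bound on $\tau_f$. We treat mutual screening and the diffuse surface, and give the accuracy that a measurement would need.
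\end{abstract}

\maketitle

A high-energy lepton excites a nucleus mainly through the hadrons that it produces. The reaction begins with a hard scattering on one nucleon, continues with an intranuclear cascade, and ends with the de-excitation of the remnant. The first two stages are linked by the formation time $\tau_f$, during which a new hadron cannot yet interact~\cite{Bialas,Ranft}. This time controls how much energy the nucleus receives, and so enters any attempt to infer the collision geometry from nuclear breakup at the Electron-Ion Collider (EIC)~\cite{YR,BeAGLE}.

The value of $\tau_f$ currently depends on the model used to extract it. The \textsc{BeAGLE} generator needs $\tau_f=10$~fm (we set $c=1$) to describe the E665 neutron multiplicity, but describes positive hadrons better with 2--3~fm~\cite{BeAGLE}. Its successor \textsc{BeAGLE}++ keeps the formation law, replaces the cascade and de-excitation codes, and obtains 14~fm from the same neutron data~\cite{BeAGLEpp}. Both neutron fits assume a coherent event fraction of 24\%. Transport calculations describe these data only when the rescattering of fast hadrons is strongly suppressed~\cite{Larionov}.

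Magdy~\cite{Magdy} showed with \textsc{BeAGLE} that the cascade and the de-excitation populate different forward regions of the ePIC detector, labeled ePIC-II and ePIC-III. That study proposed the mean transverse momentum fluctuation $\kappa$ in these regions as a constraint on $\tau_f$. It found $\kappa$ to be nearly independent of the electron energy, but sensitive to both $\tau_f$ and the nuclear size. Converting $\kappa$ into $\tau_f$ thus still requires a model of the geometry and of all three stages.

Here we construct transverse-momentum correlations from which the cascade, the de-excitation, and the path-length distribution cancel. We build on two earlier ideas. Ciofi degli Atti and Kopeliovich proposed studying hadronization in events with an intact $A-1$ remnant~\cite{CK}; their rate depends on the wave function of the struck nucleon and on the nuclear size. Bia\l as and Czy\.zewski proposed comparing the attenuation of one and two hadrons~\cite{BC}, which has since been calculated for specified geometries~\cite{KNPH,Akopov} and measured~\cite{HERMES}. Our contribution is a set of exact relations among such yields that hold for every vertex distribution and can be solved for $\tau_f$.

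We work in the nuclear rest frame, with $\pT$ measured from the virtual photon. In both generators, a hadron of mass $m$ and momentum $p$ forms after an exponentially distributed distance with mean~\cite{BeAGLE,BeAGLEpp}
\begin{equation}
\frac1a=\frac{\tau_f}{U},\qquad U=\frac{m^2+\pT^2}{m\,p}.
\label{eq:U}
\end{equation}
The analysis rests on three assumptions.

(i) The hard scattering occurs at a point $\mathbf r$. The distribution of the primary hadrons is independent of $\mathbf r$ and is known from $e+N$ scattering, folded with the nucleon motion.

(ii) Given $\mathbf r$, the primaries move independently on straight lines, form according to Eq.~(\ref{eq:U}), and then collide at the rate $\sigma\rho$ per unit length. Here $\sigma$ is the in-medium cross section and $\rho$ is the nucleon density, bounded and integrable along each path. This is the smooth-density limit of the formation-zone cascade. We relax the independence below.

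(iii) A veto rejects every event in which a primary has collided. It accepts the others with a probability that may depend arbitrarily on $\mathbf r$, but not on the hard event.

The veto idealizes the requirement that ePIC-II and ePIC-III contain no baryon other than the struck one and a bound $A-1$ remnant. Such a remnant can hold little more than a nucleon separation energy. The acceptance in (iii) need not be known. It absorbs spectroscopic factors, the decay of the hole state, and any breakup caused by the struck quark with a probability set by $\mathbf r$. Nothing else is assumed about what follows a collision.

Let $Y$ be the accepted $e+A$ yield of a given set of hadrons, divided by its $e+N$ yield. Fast hadrons with $U\simeq0$ form outside the nucleus and are summed over. Fix the remaining hadrons $h$, for example the recoil baryon, and add one or two probe hadrons with a common direction $\mathbf n$ and cross section $\sigma$. Write $\rho(s)=\rho(\mathbf r+s\mathbf n)$. A probe formed at distance $s$ survives with probability
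\begin{equation}
F(s)=\exp\Big[-\sigma\int_s^\infty\rho(s')\,ds'\Big],
\end{equation}
so a probe with kinematic variable $jU$ survives with probability
\begin{equation}
S_j=ja\!\int_0^\infty\! e^{-jas}F\,ds
=F_0+\sigma\!\int_0^\infty\! e^{-jas}\rho F\,ds .
\label{eq:S}
\end{equation}
Here $F_0=F(0)$, and the second form follows by partial integration. The measured ratios are then
\begin{align}
T_j&\equiv Y(h,jU)/Y(h)=\av{S_j},\nonumber\\
T_{ij}&\equiv Y(h,iU,jU)/Y(h)=\av{S_iS_j}.
\label{eq:T}
\end{align}
The brackets average over $\mathbf r$, weighted by the vertex density, the acceptance, and the survival probability of $h$. We leave this weight arbitrary and require only that a nonzero fraction of the paths crosses matter.

It is useful to see first that (i)--(iii) do not allow $\kappa$ to fix $\tau_f$. For $N$ particles in a region with inclusive mean transverse momentum $M$,
\begin{equation}
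\kappa=\frac{\overline{\sum_{i\ne j}(p_{\mathrm Ti}-M)(p_{\mathrm Tj}-M)}}{M^2\,\overline{N(N-1)}},
\end{equation}
where the bar is an event average. In events with a collision, multiply all momenta in the region by a common, independent random factor of mean 1 and variance $v$. The assumptions still hold, and $M$ and the multiplicities are unchanged. The numerator grows by $v$ times the contribution of those events to $\overline{\sum_{i\ne j}p_{\mathrm Ti}p_{\mathrm Tj}}$. Any two finite formation times can therefore be given the same $\kappa$ in both regions by altering only the later stages.

The ratios in Eq.~(\ref{eq:T}) have no such freedom. Let $\Delta_{ij}=T_{i+j}-T_{ij}$, which compares one hadron with a pair of the same total $U$, and define
\begin{align}
c_0&=4\Delta_{11}-4\Delta_{12}+\Delta_{22},\nonumber\\
c_1&=3\Delta_{12}-2\Delta_{11}-\Delta_{22},\\
c_2&=T_{11}-2T_{12}+T_{22}.\nonumber
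\end{align}
Our main result is that, for every $U>0$,
\begin{equation}
\boxed{\ \tau_f\,\sigma\bar\rho=\frac{2U\,c_2}{c_1+\sqrt{c_1^2+c_0c_2}}\ }
\label{eq:main}
\end{equation}
where $\bar\rho$ is an average of the density, with a nonnegative weight, between the vertex and the point where the probe leaves the nucleus. The normalization $Y(h)$ cancels. For a convex nucleus of uniform density $\rho_0$ we have $\bar\rho=\rho_0$, whatever its size and shape and wherever the vertices lie inside it. For an arbitrary nucleus, $\bar\rho\le\rho_{\max}$ turns Eq.~(\ref{eq:main}) into a lower bound on $\tau_f$.

To prove this, fix a vertex, choose a trial density $\rho_*>0$, and set $y=2a/(\sigma\rho_*)$. Introduce
\begin{align}
\phi(s)&=(1-e^{-as})^2,\nonumber\\
g(s)&=1-F(s)\left[1-\rho(s)/\rho_*\right]\ge0 .
\end{align}
The two forms of Eq.~(\ref{eq:S}) give
\begin{equation}
I_j\equiv ja\!\int_0^\infty\! e^{-jas}g\,ds=1-S_j+\frac{jy}{2}(S_j-F_0).
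\end{equation}
Now let $P=\int\phi'g\,ds$ and $Q=\int(\phi^2)'g\,ds$, so that $P=2I_1-I_2$ and $Q=4I_1-6I_2+4I_3-I_4$. The unmeasured $F_0$ cancels in both:
\begin{align}
P&=1-(2-y)S_1+(1-y)S_2,\nonumber\\
Q&=1-2(2-y)S_1+6(1-y)S_2\nonumber\\
&\quad-(4-6y)S_3+(1-2y)S_4 .
\end{align}
Averaging with Eq.~(\ref{eq:T}) and collecting powers of $y$ yields
\begin{equation}
\av{Q-P^2}=c_0+2c_1y-c_2y^2 .
\label{eq:quad}
\end{equation}

The same quantity has a second representation, obtained as in proofs of Steffensen-type inequalities~\cite{Steffensen}. Both $Q$ and $P^2$ are integrals over $0<s<s'$. Their integrands are $2\phi'(s)\phi'(s')g(s')$ and $2\phi'(s)\phi'(s')g(s)g(s')$, respectively. Subtracting gives
\begin{align}
Q-P^2&=\int_0^\infty K(s)\Big[1-\frac{\rho(s)}{\rho_*}\Big]ds,\label{eq:K}\\
K(s)&=2\phi'(s)F(s)\int_s^\infty\phi'(s')g(s')\,ds'.\nonumber
\end{align}
For $s>0$, the weight $K(s)$ is positive if matter remains beyond $s$ and zero otherwise.

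Taking $\rho_*\to\infty$ in Eqs.~(\ref{eq:quad}) and (\ref{eq:K}) shows that $c_0>0$. Also $c_2=\av{(S_1-S_2)^2}>0$ by Eq.~(\ref{eq:S}). The quadratic (\ref{eq:quad}) therefore has exactly one positive root, $y=(c_1+\sqrt{c_1^2+c_0c_2})/c_2$. At this root, Eq.~(\ref{eq:K}) requires
\begin{equation}
\rho_*=\bar\rho\equiv\frac{\av{\int K\rho\,ds}}{\av{\int K\,ds}} .
\end{equation}
Substituting $y=2U/(\tau_f\sigma\bar\rho)$ proves Eq.~(\ref{eq:main}).

No analysis of these yields can dispense with $\sigma\rho$ while leaving the geometry free. Stretching the nucleus and $\tau_f$ by a common factor, and dividing $\rho$ by that factor, changes no survival probability.

The choice $y=1$ gives a simpler observable,
\begin{equation}
\kappa_f(U)=\frac{T_{11}}{2T_3-T_4}-1 .
\label{eq:kf}
\end{equation}
Its denominator is positive because $T_3\ge T_4>0$. At $y=1$ we have $Q-P^2=2S_3-S_4-S_1^2$. For a uniform convex nucleus, Eq.~(\ref{eq:K}) then becomes
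\begin{align}
T_{11}-2T_3+T_4&=\Big(\frac{U_*}{U}-1\Big)\av{\int K\,ds},\nonumber\\
U_*&=\tfrac12\,\tau_f\sigma\rho_0 .
\label{eq:zero}
\end{align}
Thus $\kappa_f$ is positive below $U_*$ and negative above it. The electron energy and the mass number enter only through the arbitrary path distribution. At equal $\sigma\rho_0$, the curves for all targets and all beam energies cross zero at the same point.

\begin{table}[t]
\caption{Values of $\kappa_f$ from Eq.~(\ref{eq:exp}) and its slope $-d\kappa_f/d\ln U$ at the zero. The last column is the leading surface correction, Eq.~(\ref{eq:shift}), for $\sigma\rho_0=0.4$~fm$^{-1}$ and $d=0.54$~fm.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\sigma\rho_0\av\ell$&$U_*/2$&$U_*$&$2U_*$&slope&$1-\bar\rho/\rho_0$\\ \hline
1&$+0.007$&0&$-0.031$&0.024&0.29\\
2&$+0.020$&0&$-0.057$&0.054&0.18\\
$\to\infty$&$+0.088$&0&$-0.118$&0.152&0.09
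\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:1} illustrates this behavior. For a path of length $\ell$ in uniform matter, $S_1=(ae^{-b\ell}-be^{-a\ell})/(a-b)$, with $b=\sigma\rho_0$. If $\ell$ is exponentially distributed with mean $1/\gamma$, then
\begin{align}
T_j&=1-\frac{jab}{(ja+\gamma)(b+\gamma)},\nonumber\\
T_{11}&=1-\frac{2ab\,(2a+2b+\gamma)}{(2a+\gamma)(a+b+\gamma)(2b+\gamma)} .
\label{eq:exp}
\end{align}
Put $q=2\gamma/b$ and $\Pi=(q+2)(q+3)(q+4)$. Evaluating and differentiating these expressions at $U_*$ gives
\begin{equation}
T_{11}=\frac{q(q^2+9q+22)}{\Pi},\quad
\av{\int K}=\frac{8q(3q+10)}{\Pi^2}.
\label{eq:slope}
\end{equation}
The slope in the table is $\av{\int K}/T_{11}$. The geometry changes this slope by a factor of six without moving the zero.

Two hadrons on the same path can screen each other~\cite{Akopov}, which violates the independence in (ii). The zero survives this effect. Let a formed pair have the cross section $(1+\epsilon)\sigma$, with known $0<\epsilon\le1$, and put $k=2+2\epsilon$. Replace the denominator in Eq.~(\ref{eq:kf}) by
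\begin{equation}
T_3+\frac{T_3-T_k}{k-3},
\end{equation}
understood as a limit when $k=3$. This is positive and reduces to $2T_3-T_4$ at $\epsilon=1$.

To verify the claim, move the vertex upstream along $\mathbf n$, and let a dot denote the derivative with respect to that distance in units of $1/a$. Let $W$ be the survival probability of the pair. Let $u$ be the same probability when one member is already formed, and let $B=\sigma\rho(0)/a$. Conditioning on the first step of the path gives
\begin{align}
\dot F_0&=-BF_0,&\dot S_j&=j(F_0-S_j),\nonumber\\
\dot W&=2(u-W),&\dot u&=F_0^{1+\epsilon}-(1+B)u .
\end{align}
Define the combinations
\begin{align}
G&=W-S_3-(S_3-S_k)/(k-3),\nonumber\\
G_1&=u-F_0+\epsilon\,(S_3-S_k)/(k-3),\\
G_2&=F_0^{1+\epsilon}-(1+\epsilon)F_0+\epsilon S_k,\nonumber
\end{align}
which all vanish downstream of the nucleus. Substitution gives
\begin{align}
\dot G+2G&=2G_1,\nonumber\\
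\dot G_1+3G_1&=(B-2)(F_0-u)+G_2,\\
\dot G_2+kG_2&=(B-2)(1+\epsilon)(F_0-F_0^{1+\epsilon}).\nonumber
\end{align}
A second hadron lowers the survival probability, so $F_0-u$ and $F_0-F_0^{1+\epsilon}$ are positive when matter lies ahead and zero otherwise. Integrating the three equations from last to first expresses $G$ as an integral of $B-2$ with a weight of the same support as $K$. Hence $\av G=0$ exactly when a mean density obeys $\tau_f\sigma\bar\rho=2U$. For a uniform convex nucleus, the unique zero is again $U_*$.

Complete screening, $\epsilon=0$, applies to black disks on exactly parallel paths. The pair then acts as a single hadron and adds no information. A companion relation covers this case, because it uses only single probes. Take two values $U_1<U_2$ and two cross sections $\sigma_1<\sigma_2$, with the same direction and the same $\tau_f$. For any quantity $X(U,\sigma)$, define
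\begin{align}
D[X]&=X(U_1,\sigma_1)-X(U_1,\sigma_2)\nonumber\\
&\quad-X(U_2,\sigma_1)+X(U_2,\sigma_2).
\end{align}
Let $T(U,\sigma)$ be the single-probe ratio. The two forms of Eq.~(\ref{eq:S}) give $\tau_fD[T/U]=\av{\int\tilde K}$ and $D[T/\sigma]=\av{\int\tilde K\rho}$, where
\begin{equation}
\tilde K(s)=(e^{-a_1s}-e^{-a_2s})\,[F_{\sigma_1}(s)-F_{\sigma_2}(s)] .
\end{equation}
The term $F_0/\sigma$ cancels because it does not depend on $U$. This weight has the same sign and support as $K$. With $\tilde\rho$ the corresponding mean density,
\begin{equation}
\tau_f\,\tilde\rho=\frac{D[T/\sigma]}{D[T/U]},
\label{eq:two}
\end{equation}
and again $\tilde\rho=\rho_0$ for a uniform convex nucleus.

Real nuclei have a diffuse surface, which lowers the mean density. Its effect on Eq.~(\ref{eq:quad}) can be bounded without knowing the vertex distribution. Suppose that each path has the profile $\rho(s)=\rho_0/[1+e^{(s-\ell)/d}]$, with arbitrary $\ell$ and $d\le d_0$. At $\rho_*=\rho_0$,
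\begin{equation}
1-g(s)=\big[1+e^{-(s-\ell)/d}\big]^{-1-bd}.
\end{equation}
This is the distribution function of a generalized logistic variable $L$. Its variance is $d^2[\psi'(1+bd)+\psi'(1)]\le\pi^2d^2/3$, where $\psi'$ is the trigamma function~\cite{JKB}. Extend $\phi$ by zero to $s<0$. Then $P$ and $Q$ are the first two moments of $\phi(L)$, and $Q-P^2$ is its variance. Since $0\le\phi'\le a/2$,
\begin{equation}
0\le\av{Q-P^2}\le\frac{\pi^2a^2d_0^2}{12}.
\end{equation}
For $\sigma=25$~mb, $\rho_0=0.16$~fm$^{-3}$, and $d_0=0.54$~fm, this gives $0\le2T_3-T_4-T_{11}<0.01$ at $U_*$.

To leading order in $d$, the variance is $\pi^2d^2\phi'(\ell)^2/3$. In the exponential example, $\av{\phi'(\ell)^2}=2b^2q/\Pi$ at $U_*$. Dividing by $\av{\int K}$ from Eq.~(\ref{eq:slope}) gives the relative displacement of the zero,
\begin{equation}
1-\frac{\bar\rho}{\rho_0}\simeq\frac{\pi^2(bd)^2}{12}\,\frac{\Pi}{3q+10}.
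\label{eq:shift}
\end{equation}
Over the whole range of Table~\ref{tab:1}, this estimate gives $\bar\rho/\rho_0=0.8\pm0.1$. Oblique exits increase the effective $d$ and hence the correction.

Under (i)--(iii), higher correlations remove even this dependence in principle. The many-probe ratios are the joint moments of the bounded variables $S(U)$, so they determine the distribution of the function $S(U)$ over vertices. By uniqueness of the Laplace transform, they also determine that of the function $z\mapsto F(\tau_fz)$, whose logarithmic derivative is $\tau_f\sigma\rho(\tau_fz)$. Its essential supremum is $\tau_f\sigma\rho_{\max}$ whenever the accepted paths sample the densest region.

These relations replace model dependence with a demand for precision. With the parameters above, $\tau_f=2$, 10, and 14~fm place $U_*$ at 0.4, 2.0, and 2.8. An error of 0.005 in $\kappa_f$ locates the zero to 9\% for the middle row of Table~\ref{tab:1}. For $\tau_f\ge10$~fm, however, reaching $4U_*$ with relativistic pions requires $\pT\gtrsim1.1$~GeV, near the edge of the target fragmentation region. Equations~(\ref{eq:main}) and (\ref{eq:two}) hold at any $U$, but their signals fall as $U^4$ and $U^2$, respectively, which favors Eq.~(\ref{eq:two}) for long formation times.

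As an example, take $U=1$ and 3, $\sigma=25$ and 50~mb, $\av\ell=5$~fm, and $\tau_f=10$~fm. Equation~(\ref{eq:exp}) gives the four ratios $7/9$, $11/15$, $3/5$, and $13/25$, from which Eq.~(\ref{eq:two}) returns 10~fm. Independent errors of $10^{-3}$ in these ratios propagate to 7\% in $\tau_f\tilde\rho$. We have not established that ePIC can control the veto, the hadron acceptance, and the Fermi-smeared reference to this level; that requires a detector study. The relations also assume the formation law (\ref{eq:U}), which can be tested by comparing the results for different $U$, $h$, and targets.

In summary, we have shown that transverse-momentum correlations in events without nuclear breakup determine $\tau_f\sigma\bar\rho$ in closed form. The observable $\kappa$ depends jointly on the formation time, the nuclear size, and the later reaction stages. Equation~(\ref{eq:main}) needs no model of the cascade or the de-excitation, and geometry enters it only through a mean density. For uniform convex nuclei, the correlator $\kappa_f$ has one zero, at the same position for every size, shape, and beam energy. Such a measurement would fix $\tau_f$ independently of the breakup data. Forward multiplicities and $\kappa$ could then be used to test the cascade and de-excitation models themselves.

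\begin{thebibliography}{99}
\bibitem{Bialas} A.~Bia\l as and T.~Chmaj, Phys. Lett. B \textbf{133}, 241 (1983).
\bibitem{Ranft} J.~Ranft, Z. Phys. C \textbf{43}, 439 (1989).
\bibitem{YR} R.~Abdul Khalek \textit{et al.}, Nucl. Phys. A \textbf{1026}, 122447 (2022).
\bibitem{BeAGLE} W.~Chang \textit{et al.}, Phys. Rev. D \textbf{106}, 012007 (2022), arXiv:2204.11998.
\bibitem{BeAGLEpp} A.~Kumar, A.~Deshpande, and Z.~Tu, arXiv:2610.24095.
\bibitem{Larionov} A.~B.~Larionov and M.~Strikman, Phys. Rev. C \textbf{101}, 014617 (2020), arXiv:1812.08231.
\bibitem{Magdy} N.~Magdy, arXiv:2506.07426.
\bibitem{CK} C.~Ciofi degli Atti and B.~Z.~Kopeliovich, Eur. Phys. J. A \textbf{17}, 133 (2003), arXiv:nucl-th/0207001.
\bibitem{BC} A.~Bia\l as and J.~Czy\.zewski, Z. Phys. C \textbf{47}, 133 (1990); J.~Czy\.zewski, Phys. Rev. C \textbf{43}, 2426 (1991).
\bibitem{KNPH} B.~Z.~Kopeliovich, J.~Nemchik, E.~Predazzi, and A.~Hayashigaki, Nucl. Phys. A \textbf{740}, 211 (2004), arXiv:hep-ph/0311220.
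\bibitem{Akopov} N.~Akopov, L.~Grigoryan, and Z.~Akopov, arXiv:hep-ph/0605128.
\bibitem{HERMES} A.~Airapetian \textit{et al.} (HERMES Collaboration), Phys. Rev. Lett. \textbf{96}, 162301 (2006).
\bibitem{Steffensen} J.~F.~Steffensen, Skand. Aktuarietidskr. \textbf{1}, 82 (1918).
\bibitem{JKB} N.~L.~Johnson, S.~Kotz, and N.~Balakrishnan, \textit{Continuous Univariate Distributions}, 2nd ed., Vol.~2 (Wiley, New York, 1995), Chap.~23.
\end{thebibliography}

\end{document}
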